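\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defeq}{=_{df}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
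\newcommand{\Mul}{\mathcal{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\paue}{\approxeq}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bott}{bott}
\DeclareMathOperator{\Ad}{Ad}

\title[Uniqueness for nonfull extensions]{Essential codimension and $KK$-uniqueness for nonfull extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a unital separable nuclear C*-algebra. Let $\B$ be a separable simple stable C*-algebra with traces and strict comparison, which either has finitely many extreme traces or is $\Z$-stable. We determine when two unital embeddings $\A\to\Mul(\B)$ that agree modulo $\B$ are properly asymptotically unitarily equivalent, with no fullness or absorption hypothesis.

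If the ideals of $\A$ on which the induced traces are densely finite satisfy the UCT, then the complete obstruction consists of the $KK$-class, the traces, and a rotation class. The last of these is a real valued form of essential codimension.
\end{abstract}

\maketitle

\section{Introduction}

To projections $P,Q\in B(\ell_2)$ with compact difference, Brown, Douglas and Fillmore attached an integer $[P:Q]$, the \emph{essential codimension}. It vanishes exactly when some unitary in $1+\K$ conjugates $P$ to $Q$ \cite[Remark~4.9]{BDF73}. In $KK$-theory the two projections become a \emph{Cuntz pair}, that is, a pair of *-homomorphisms $\phi,\psi:\A\to\Mul(\B)$ whose difference takes values in $\B$. The integer becomes the class $[\phi,\psi]\in KK(\A,\B)$, and conjugacy becomes the following relation from \cite{DE01}.

\begin{definition}
The members of a Cuntz pair are \emph{properly asymptotically unitarily equivalent}, written $\phi\paue\psi$, if there is a norm continuous path $\{u_t\}_{t\geq0}$ of unitaries in $1+\B$ with $\|u_t\phi(a)u_t^*-\psi(a)\|\to0$ for all $a\in\A$.
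\end{definition}

By the stable uniqueness theorem \cite{DE01,Lin02}, $[\phi,\psi]=0$ if and only if $\phi\oplus\theta\paue\psi\oplus\theta$ for some $\theta$. The problem is to cancel $\theta$. Following \cite{DE01,Lee11,LN20}, Loreaux, Ng and Sutradhar obtained the next result by proving that a Paschke dual algebra is $K_1$-injective.

\begin{theorem}[\cite{LNS22}]\label{thm:LNS}
Let $\A$ be unital, separable, simple and nuclear. Let $\B$ be separable, simple, stable and finite, with strict comparison and finitely many extreme traces. A Cuntz pair of unital full maps $\phi,\psi:\A\to\Mul(\B)$ satisfies $\phi\paue\psi$ if and only if $[\phi,\psi]=0$.
\end{theorem}

Full maps are absorbing in this setting, and the absorbing case is now settled. After the $\Z$-stable results of \cite{CGSTW23,FS24}, Szab\'o \cite{Sza26} proved $K_1$-injectivity of the Paschke dual, and uniqueness for absorbing maps, for all separable $\A$ and all separable stable $\B$. His theorem also covers nuclear and ideal-related absorption.

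All of these results concern maps $\phi$ which are approximately unitarily equivalent to $\phi\oplus\phi$. For such a map and a trace $\tau$ on $\B$, the trace $\tau\circ\phi$ takes only the values $0$ and $\infty$. When $\B$ is stably finite, this excludes many essential extensions. For a general embedding $\phi$, each $\tau$ determines an ideal
\[
\I_\tau\defeq\overline{\operatorname{span}}\,\{a\in\A_+:\tau(\phi(a))<\infty\}
\]
of $\A$. Once these ideals are nonzero, the conclusion of Theorem~\ref{thm:LNS} can fail, even for essential extensions that are conjugate by a unitary of $\Mul(\B)$ (Example~\ref{ex}). The missing invariant is a class
\[
\rot(\phi,\psi)\in\operatorname{coker}\Big(KK^1(\A,\B)\to\prod_{\tau\in\partial T(\B)}\Hom(K_1(\I_\tau),\real)\Big),
\]
where $\partial T(\B)$ is the set of extreme traces (Definition~\ref{def:rot}). Our main result says that there is no further obstruction.

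\begin{theorem}\label{thm:main}
Let $\A$ be a unital separable nuclear C*-algebra. Let $\B$ be a separable simple stable C*-algebra with $T(\B)\neq\emptyset$ and strict comparison, and assume that $\partial T(\B)$ is finite or that $\B$ is $\Z$-stable.

Let $\phi,\psi:\A\to\Mul(\B)$ be a Cuntz pair of unital injective *-homomorphisms such that $\I_\tau$ satisfies the UCT for each $\tau\in\partial T(\B)$. Then $\phi\paue\psi$ if and only if
\begin{enumerate}
\item $[\phi,\psi]=0$ in $KK(\A,\B)$,
\item $\tau\circ\phi=\tau\circ\psi$ on $\A_+$ for all $\tau\in T(\B)$, and
\item $\rot(\phi,\psi)=0$.
\end{enumerate}
\end{theorem}

If $\phi$ is full, then every $\I_\tau$ is zero. The UCT hypothesis, (ii) and (iii) then hold automatically, and we recover Theorem~\ref{thm:LNS}. The UCT hypothesis also holds for every $\phi$ when $\A$ is type~I or AF. For AF algebras, (i) alone suffices (Corollary~\ref{cor:AF}). Stability of $\B$ can be dropped (Remark~\ref{rem:nonstable}).

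Two restrictions remain. Without the UCT we obtain a necessary and sufficient condition (Theorem~\ref{thm:noUCT}), but not a numerical one. Also, we have not been able to treat algebras $\B$ which have infinitely many extreme traces and are not $\Z$-stable. According to the preprint \cite{Ope26}, which we do not use, strict comparison rules out this case for nuclear $\B$.

Several of our ideas come from the classification of maps into unital algebras. Rotation maps are due to Kishimoto and Kumjian \cite{KK01} and Lin \cite{Lin11}; see also \cite[Section~27]{GLN20}. Gabe and Miller \cite{GM26} have recently shown that determinants for unbounded traces give invariants of asymptotic unitary equivalence. Solving a uniqueness problem first modulo a trace-kernel ideal is Schafhauser's strategy \cite{Sch20}, developed further in \cite{CGSTW23,HW26}. For multiplier algebras there are two additional difficulties. The finite part $\I_\tau$ and the infinite part $\A/\I_\tau$ must be handled by a single unitary in $1+\B$, and the ideal $\I_\tau$ varies with $\tau$.

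In Section~\ref{sec:rot} we define the rotation class, prove necessity, and refine the stable uniqueness theorem. In Section~\ref{sec:main} we cancel the stabilizing summand, first in measure for a single extreme trace, then in measure uniformly over all traces, and finally in norm. The Paschke dual is not used.

\section{Rotation maps and stable uniqueness}\label{sec:rot}

\textbf{From now on, $\A$ is unital, separable and nuclear, $\B$ is separable, simple and stable with $T(\B)\ne\emptyset$, and $\phi,\psi:\A\to\Mul(\B)$ is a Cuntz pair of unital injective *-homomorphisms.}

Here $T(\B)$ is the compact convex set of densely defined lower semicontinuous traces, normalized at a fixed nonzero positive element of the Pedersen ideal $\Ped(\B)$. We put $d_\tau(a)\defeq\lim_n\tau(a^{1/n})$. Strict comparison will be used in the following form: if $a,b\in(\B\otimes\K)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(\B)$, then $a$ is Cuntz subequivalent to $b$.

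We write $U(1+\E)$ for the group of unitaries in the unitization of $\E$ with scalar part $1$, and $U_0(1+\E)$ for its identity component. Maps are extended to unitizations and matrices without change of notation, and traces on matrices are not normalized.

For $\tau\in T(\B)$, let $\N_\tau\defeq\pi_\tau(\B)''\supseteq\Mul(\B)$. This algebra has separable predual, and $\tau$ extends to a faithful normal semifinite trace on it. Put
\[
\LL_\tau\defeq\{x\in\N_\tau:\|x\|_1\defeq\tau(|x|)<\infty\},\qquad \K_\tau\defeq\overline{\LL_\tau}^{\,\|\cdot\|}\supseteq\B .
\]
Then $\I_\tau=\phi^{-1}(\K_\tau)=\psi^{-1}(\K_\tau)$, and $1\notin\I_\tau$ since $\B$ is stable. For extreme $\tau$, the algebra $\N_\tau$ is a factor, of type II$_\infty$ unless $\B\cong\K$. We keep the symbols $\N_\tau,\LL_\tau,\K_\tau$ when $\B$ is replaced by $\B\otimes\K(H)$.

We recall the de la Harpe--Skandalis determinant \cite{dlHS84}; compare \cite[Section~3]{GM26}. For $x,y\in U(1+\LL_\tau)$ within $1/2$ of $1$ in norm, one has $\tau(\log xy)=\tau(\log x)+\tau(\log y)$. Hence a norm continuous path $\gamma$ in $U(1+\K_\tau)$ with endpoints in $1+\LL_\tau$ has a well-defined determinant
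\[
\Delta_\tau(\gamma)\defeq\frac1{2\pi i}\sum_j\tau(\log g_jg_{j-1}^*)\in\real .
\]
Here $g_0,\dots,g_n\in U(1+\LL_\tau)$ follow $\gamma$ sufficiently closely and have the same endpoints. The determinant is invariant under homotopies with fixed endpoints and under conjugation by a unitary of $\N_\tau$. It is additive for concatenations, direct sums and pointwise products. The path $\{e^{irh}\}_{r\in[0,1]}$, with $h=h^*\in\LL_\tau$, has determinant $\tau(h)/2\pi$.

Call a unitary $a$ \emph{$\tau$-admissible} if $a\in1+M_n(\Ped(\I_\tau))$ for some $n$. In that case $\phi(a)-1$ and $\psi(a)-1$ have support projections of finite trace. Every class in $K_1(\I_\tau)$ has a $\tau$-admissible representative.

A \emph{null-homotopy} of $(\phi,\psi)$ is a family of Cuntz pairs $\phi_s,\psi_s:\A\to\Mul(\B\otimes\K)$, $s\in[0,1]$, which is pointwise strictly continuous with pointwise norm continuous difference, and which satisfies
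\[
\phi_0=\psi_0,\qquad(\phi_1,\psi_1)=(\phi\oplus0,\psi\oplus0).
\]
One exists if and only if $[\phi,\psi]=0$. Assume (i) and (ii) of Theorem~\ref{thm:main}. For a null-homotopy, $\tau\in\partial T(\B)$ and $\tau$-admissible $a$, set
\[
R_\tau(a)\defeq\Delta_\tau\big(s\mapsto\phi_s(a)\psi_s(a)^*\big).
\]
If $h\in M_n(\Ped(\I_\tau))$ is self-adjoint, then homotopy invariance and (ii) give
\[
R_\tau(ae^{ih})-R_\tau(a)=\Delta_\tau\big(r\mapsto\phi(ae^{irh})\psi(ae^{irh})^*\big)=\frac{\tau(\phi(h))-\tau(\psi(h))}{2\pi}=0 .
\]
So $R_\tau$ is a homomorphism $K_1(\I_\tau)\to\real$. We call $(R_\tau)_{\tau\in\partial T(\B)}$ the \emph{rotation map} of the null-homotopy.

The pair $(\phi_0,\phi_0)$ is joined to $(0,0)$ through pairs with equal entries, which contribute nothing to $R_\tau$. Thus changing the null-homotopy amounts to inserting a loop of Cuntz pairs based at $(0,0)$. Such loops represent all classes $x\in KK(\A,S\B)=KK^1(\A,\B)$, and inserting one adds to $R_\tau$ the composition
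\[
K_1(\I_\tau)\longrightarrow K_1(\A)\overset{x}\longrightarrow K_0(\B)\overset{\tau}\longrightarrow\real .
\]
So the rotation maps fill out exactly one coset of the image of $KK^1(\A,\B)$ in $\prod_{\tau\in\partial T(\B)}\Hom(K_1(\I_\tau),\real)$.

\begin{definition}\label{def:rot}
This coset is the \emph{rotation class} $\rot(\phi,\psi)$.
\end{definition}

\begin{proposition}\label{prop:nec}
If $\phi\paue\psi$, then {\upshape(i)--(iii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Let $\{u_t\}$ implement the equivalence. Lower semicontinuity gives $\tau\circ\psi\le\tau\circ\phi$, and (ii) follows by symmetry.

Put $U_t\defeq u_t\oplus u_0^*\oplus1$, and add an initial segment so that $U_0=1$. The pairs $(\Ad U_t\circ(\phi\oplus0),\psi\oplus0)$, with $t$ running from $\infty$ to $0$, form a null-homotopy. This gives (i).

Let $a$ be $\tau$-admissible, and write $\phi(a)\oplus1=e^{ih}$ with $h=h^*\in\LL_\tau$. Put $\gamma(t)\defeq U_te^{ih}U_t^*(\psi(a)\oplus1)^*$. The homotopy $U_te^{irh}U_t^*$, $r\in[0,1]$, shows that
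\[
\Delta_\tau(\gamma|_{[0,T]})=(\tau(U_ThU_T^*)-\tau(h))/2\pi=0.
\]
For large $T$ we have $2\pi|\Delta_\tau(\gamma|_{[T,\infty]})|=|\tau(\log\gamma(T))|$. This tends to $0$, because $\log\gamma(T)\to0$ in norm and its support has bounded trace. Hence $R_\tau=0$.
\end{proof}

\begin{example}\label{ex}
Let $\B=M_{2^\infty}\otimes\K$, with trace $\tau$. Choose nonzero orthogonal projections $q_n\in\B$ with strictly convergent sum and $\sum\tau(q_n)<\infty$. Put $h\defeq\sum\lambda_nq_n$, where $\{\lambda_n\}$ is dense in $[0,1]$. Fix a nonzero projection $q\in\B$, and define
\[
\chi_r:C[0,1]\to\Mul(M_3(\B)),\qquad\chi_r(f)\defeq f(h\oplus rq\oplus1)\qquad(0\le r\le1).
\]
These are unital essential trivial extensions, with $[\chi_r,\chi_0]=0$ and $\I_\tau=C_0(0,1)$. For $0<r<1$ we have $\tau\circ\chi_r\neq\tau\circ\chi_0$, so (i) does not imply (ii).

The maps $\chi_1$ and $\chi_0$ are conjugate by a multiplier unitary, so they satisfy (ii). Take $a=e^{2\pi ig}$, where $g$ is real valued, $0$ near $0$ and $1$ near $1$. The null-homotopy $(\chi_s,\chi_0)$ gives $R_\tau(a)=\tau(q)$, the trace of the essential codimension $[q\oplus1:0\oplus1]$. Since $K_1(C[0,1])=0$, we get $\rot(\chi_1,\chi_0)\ne0$. So (i) and (ii) do not imply (iii).
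\end{example}

We use stable uniqueness in the following form.

\begin{theorem}[{\cite[Theorem~3.8]{DE01}, \cite{GS22}, \cite[Theorem~6]{Kas80}}]\label{thm:DE}
Let $\C$ and $\E$ be separable with $\C$ nuclear, and let $\alpha,\beta:\C\to\Mul(\E)$ be a Cuntz pair with $[\alpha,\beta]=0$. Let $\pi$ be the restriction to $\C$ of a faithful unital representation of infinite multiplicity of the forced unitization of $\C$, on a separable Hilbert space $H$. Then
\[
\alpha\oplus(1\otimes\pi)\paue\beta\oplus(1\otimes\pi)\quad\text{as maps into }\Mul(\E\otimes\K(\complex\oplus H)).
\]
\end{theorem}

Here Kasparov's theorem says that $1\otimes\pi$ is absorbing. In particular it absorbs the zero summand that appears when $\E$ is stabilized.

\begin{definition}\label{def:stable}
A \emph{stable equivalence} consists of a unital *-homomorphism $\theta:\A\to\Mul(\B\otimes\K(H))$, with $H$ separable, and a path $w=\{w_t\}$ in $U(1+\D)$ implementing $\sigma\paue\rho$, where
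\[
\D\defeq\B\otimes\K(\complex\oplus H),\qquad\sigma\defeq\phi\oplus\theta,\qquad\rho\defeq\psi\oplus\theta .
\]
To \emph{enlarge} it is to replace $(\theta,w)$ by some $(\theta\oplus\theta',w\oplus1)$.

It is \emph{rotation free} if, for every $\tau\in\partial T(\B)$, every $\tau$-admissible $a$ and all sufficiently large $t$, there are $g\in U(1+\Ped(\D))$ arbitrarily close to $w_t$ with
\begin{equation}\label{eq:free}
\tau\big(\log g\sigma(a)g^*\rho(a)^*\big)=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:free}
If {\upshape(i)--(iii)} of Theorem~\ref{thm:main} hold, then there is a rotation free stable equivalence.
\end{proposition}

\begin{proof}
Choose a null-homotopy with zero rotation map. It is a Cuntz pair over the contractible algebra $C_0((0,1],\B\otimes\K)$, so Theorem~\ref{thm:DE} applies. Put $\sigma_s\defeq\phi_s\oplus(1\otimes\pi)$ and $\rho_s\defeq\psi_s\oplus(1\otimes\pi)$. We obtain jointly continuous unitaries $W_t(s)$, with $W_t(0)=1$, such that $\Ad W_t(s)\circ\sigma_s\to\rho_s$ pointwise on $\A$, uniformly in $s$.

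Let $a$ be $\tau$-admissible, let $t$ be large, and let $g$ be any unitary with $g-1$ in the Pedersen ideal and $\|g-W_t(1)\|<1/10$. Put $W(s)\defeq(gW_t(1)^*)^sW_t(s)$. The path
\[
W(s)\sigma_s(a)W(s)^*\rho_s(a)^*=W(s)\cdot\sigma_s(a)W(s)^*\sigma_s(a)^*\cdot\sigma_s(a)\rho_s(a)^*
\]
starts at $1$ and stays within $1/2$ of $1$. So its determinant is $\frac1{2\pi i}\tau(\log g\sigma_1(a)g^*\rho_1(a)^*)$. On the right, the third factor has determinant $R_\tau(a)=0$. The second factor is homotopic with fixed endpoints to $\sigma_1(a)W(s)^*\sigma_1(a)^*$, by replacing $\sigma_s$ with $\sigma_{s+r(1-s)}$. Its determinant therefore cancels that of the first. This proves \eqref{eq:free} for $\sigma_1$ and $\rho_1$.

It remains to make the summand unital. We have $\sigma_1(1)=\rho_1(1)=1\otimes P$ for a Hilbert space projection $P$, and $W_t(1)$ asymptotically commutes with it. Hence $W_t(1)-w_t\oplus w_t'\to0$ for continuous unitary paths $w$ and $w'$ in the corners cut by $1\otimes P$ and by its complement. On the complement, $\sigma_1(a)=\rho_1(a)=1$. Taking $g$ block diagonal above, we see that $w$ is a rotation free stable equivalence.
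\end{proof}

\section{Uniqueness for nonfull extensions}\label{sec:main}

\textbf{In this section $\B$ also has strict comparison.} When a stable equivalence is given, we use the notation of Definition~\ref{def:stable}. We let $p\in\Mul(\D)$ be the projection onto the first summand. Thus $p\D p=\B$, and $p$ commutes with $\rho(\A)$.

\subsection{Convergence in measure}

For $\tau\in T(\B)$ and $x\in\N_\tau$, put
\[
\nu_\tau(x)\defeq\inf\{\|y\|_1+\|z\|:x=y+z\}=\inf_{\epsilon>0}\big(\epsilon+\tau((|x|-\epsilon)_+)\big);
\]
see \cite{FK86}. This is a norm, it is monotone on positive elements, and
\[
\nu_\tau(x)=\nu_\tau(x^*)=\nu_\tau(|x|)\le\|x\|,\qquad\nu_\tau(axb)\le\|a\|\nu_\tau(x)\|b\|.
\]
For a projection $P$ we have $\nu_\tau(P)=\min\{1,\tau(P)\}$ and $\|Px\|_1\le\max\{1,\tau(P)\}\nu_\tau(x)$. On $\D$ we also use $\nu\defeq\sup_{\tau\in T(\B)}\nu_\tau$. We record three facts.

\emph{Continuity.} For self-adjoint $y,y'\in\K_\tau$ with $\nu_\tau(y'-y)\le\epsilon/2$,
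\begin{equation}\label{eq:cont}
\big|\tau((y'-\epsilon)_+)-\tau((y-\epsilon)_+)\big|\le\big(1+\tfrac2\epsilon\tau((y-\tfrac\epsilon2)_+)\big)\,\nu_\tau(y'-y).
\end{equation}
Indeed, $\tau((y'-\epsilon)_+)=\sup_P\tau(P(y'-\epsilon))$, where $P$ runs over the projections of finite trace. This is a nonnegative convex function of $y'$, and it is at most $\tau((y-\epsilon/2)_+)+\epsilon/2$ on the $\nu_\tau$-ball of radius $\epsilon/2$ about $y$. For $y\in\D$, the constant in \eqref{eq:cont} is bounded over $T(\B)$.

\emph{Density.} The self-adjoint contractions of $\D$ are $\nu_\tau$-dense in those of $\K_\tau$. Indeed, $\nu_\tau(x-exe)\to0$ along an approximate unit in $\Ped(\D)$, and Kaplansky's theorem gives self-adjoint contractions $b\in\D$ with $\|e(b-x)e\|_1$ arbitrarily small.

\emph{Unitaries.} Each $v\in U(1+\K_\tau)$ equals $e^{ih}$, where $h=\arg v\in\K_\tau$ satisfies $\nu_\tau(h)\le\frac\pi2\nu_\tau(v-1)$. Since $\nu_\tau(e^{ih}-e^{ih'})\le\nu_\tau(h-h')$, the group $U_0(1+\D)$ is $\nu_\tau$-dense in $U(1+\K_\tau)$. Also, each $x\in1+\K_\tau$ has Breuer index zero. So $x=v|x|$ for some $v\in U(1+\K_\tau)$, and $\nu_\tau(x-v)\le\nu_\tau(x^*x-1)$.

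For a C*-algebra $\E$, let $\E_\cc\defeq C_b([0,\infty),\E)/C_0([0,\infty),\E)$. Define
\[
\J\defeq\{x\in\D_\cc:\nu(x_t)\to0\},\qquad\J_\tau\defeq\{x\in\D_\cc:\nu_\tau(x_t)\to0\},\qquad\Q_\tau\defeq\D_\cc/\J_\tau .
\]
Both $\J$ and $\J_\tau$ are closed ideals of $\Mul(\D)_\cc$. Equations involving $\Q_\tau$ and $\rho(\A)$ are read in $\Mul(\D)_\cc/\J_\tau$. Everything in this subsection applies equally to $\B$ and $M_n(\D)$ in place of $\D$, and hence to $p\Q_\tau p$ and $M_n(\Q_\tau)$.

\begin{lemma}\label{lem:diag}
For $k\ge1$, let $s\mapsto f_k(s,\cdot)\in\ell_\infty([0,\infty))_+$ be norm continuous on $[0,\infty)$, with $\lim_s\limsup_tf_k(s,t)=0$. Then there is a continuous function $s(t)$ with $f_k(s(t),t)\to0$ for all $k$.
\end{lemma}

\begin{proof}
By compactness there is a strictly increasing sequence $T_m\to\infty$ such that $f_k(s,t)\le\limsup_{t'}f_k(s,t')+1/m$ for $k\le m$, $s\le m+1$ and $t\ge T_m$. Put $s(T_m)=m$ and interpolate linearly.
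\end{proof}

We use this as follows. Suppose that countably many *-polynomial relations hold asymptotically along a bounded continuous path $x^{(s)}$ in $\D_\cc$, $\Mul(\D)_\cc$ or $\Q_\tau$. Each relation may be taken in norm, modulo $\J$, or modulo $\J_\tau$. Lift the path to a bounded continuous path of functions of $t$. Then $x_t\defeq x_t^{(s(t))}$ is an exact solution for a suitable $s(t)$. We refer to this as \emph{diagonalization}.

\begin{lemma}\label{lem:lift}
Let $\tau\in T(\B)$. Every bounded $\nu_\tau$-continuous path in $\K_\tau$ represents an element of $\Q_\tau$. Every element of $U(1+\Q_\tau)$ is represented by a norm continuous path in $U(1+\D)$ starting at $1$.
\end{lemma}

\begin{proof}
Given a path $\{x_t\}$, choose $0=t_0<t_1<\cdots\to\infty$ so that its $\nu_\tau$-oscillation on $[t_k,t_{k+1}]$ tends to $0$. For the first claim, approximate the $x_{t_k}$ from $\D$ and interpolate linearly.

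Now let $\{x_t\}$ represent a unitary. Polar decomposition gives $y_k\in U(1+\K_\tau)$ with $\nu_\tau(y_k-x_{t_k})\to0$. Put $v_0=1$. Given $v_k\in U(1+\D)$, choose a self-adjoint $h_k\in\D$ with $\nu_\tau(h_k-\arg(v_k^*y_{k+1}))<2^{-k}$, and put $v_{k+1}\defeq v_ke^{ih_k}$. Then $\nu_\tau(v_k-y_k)\to0$, and therefore $\nu_\tau(h_k)\to0$. On $[t_k,t_{k+1}]$ use the path $v_ke^{irh_k}$, $r\in[0,1]$.
\end{proof}

Let $\tau$ be extreme, and let $q\in\Q_\tau$ be a projection with self-adjoint representative $\{x_t\}$. The projections $P_t\defeq1_{(1/2,\infty)}(x_t)$ have finite trace, and $\nu_\tau(P_t-x_t)\to0$. For projections $P,P'$ of finite trace,
\[
\min\{1,|\tau(P)-\tau(P')|\}\le\nu_\tau(P-P').
\]
This holds because $E=P\wedge(1-P')$ satisfies $E=E(P-P')$ and $\tau(E)\ge\tau(P)-\tau(P')$. Hence, up to a function tending to $0$, the function $t\mapsto\tau(P_t)$ is continuous and depends only on $q$. It defines
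\[
\rk(q)\in V\defeq C([0,\infty),\real)/C_0([0,\infty),\real).
\]

\begin{lemma}\label{lem:K}
Let $\tau\in\partial T(\B)$. Then $K_1(\Q_\tau)=0$. If $\B\not\cong\K$, then $\rk$ induces an isomorphism $K_0(\Q_\tau)\cong V$.
\end{lemma}

\begin{proof}
Represent a unitary $v$ as in Lemma~\ref{lem:lift}, and put $v_t=1$ for $t\le0$. Reparametrization is an automorphism of $\Q_\tau$, so we may assume that $\|v_t-v_{t-1}\|\le1$ for all $t$. Choose isometries $s_j\in\Mul(\D)$ with $\sum_{j\ge0}s_js_j^*=1$ strictly, and put
\[
U_t\defeq1+\sum_{j\ge0}s_j(v_{t-j}-1)s_j^*,\qquad U_t'\defeq U_{t-1}.
\]
The sum is locally finite. In $K_1(\Q_\tau)$ we have $[U]=[v]+[U']$, and also $[U]=[U']$ because $\|U-U'\|\le1$. So $[v]=0$.

Now let $\N_\tau$ be of type II$_\infty$. Given $x\in\Q_\tau$, choose increasing projections $E_k$ of finite trace with $\|x_t-E_kx_tE_k\|<1/k$ for $t\le k+1$. Join them by an increasing $\|\cdot\|_1$-continuous path of projections. This gives a projection of $\Q_\tau$ acting as a unit on $x$. Hence $K_0(\Q_\tau)$ is the Grothendieck group of the projections over $\Q_\tau$. The rank is additive, and it is unitarily invariant by Lemma~\ref{lem:lift}. It maps $K_0(\Q_\tau)$ onto $V$, as one sees from an increasing family of projections $E(r)$ with $\tau(E(r))=r$, $r\geq0$.

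Suppose that $\rk(q)=\rk(q')$. Choose times $t_k\to\infty$ between which the oscillations of both representatives tend to $0$, and let $P_k,P'_k$ be the associated projections at time $t_k$. Choose $v_k\in U(1+\K_\tau)$ so that one of $v_kP_kv_k^*$ and $P_k'$ lies under the other. Then $\nu_\tau(v_kP_kv_k^*-P_k')\to0$, and so $\nu_\tau([v_k^*v_{k+1},P_k])\to0$. Polar decomposition of the two diagonal blocks gives $y_k\in U(1+\K_\tau)$ commuting with $P_k$, with $\nu_\tau(y_k-v_k^*v_{k+1})\to0$. On $[t_k,t_{k+1}]$, go from $v_k$ to $v_ky_k$ using $\arg y_k$, and then to $v_{k+1}$ using $\arg(y_k^*v_k^*v_{k+1})$. This path represents a unitary conjugating $q$ to $q'$.
\end{proof}

\subsection{Cancelling a stabilizing summand}

We treat two situations at once:
\begin{enumerate}[label={\upshape(\Roman*)}]
\item $\E=\D_\cc$, $\F=\J$ and $\I=0$;
\item $\E=\F=\Q_\tau$ and $\I=\I_\tau$, where $\tau\in\partial T(\B)$.
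\end{enumerate}
In both, let $\Sm\defeq\{x\in\F:x\rho(\I)=\rho(\I)x=0\}$. This is a C*-algebra on which $p$ and $\rho(\A)$ act as multipliers.

\begin{lemma}\label{lem:unit}
For each separable $Y\subseteq\Sm$, there is a positive contraction $e\in\Sm$ which commutes with $p$ and $\rho(\A)$ and acts as a unit on $Y$.
\end{lemma}

\begin{proof}
A quasicentral approximate unit of $\Sm$ contains a sequence having these properties asymptotically. Lift it to positive contractions, interpolate linearly and diagonalize. Membership in $\Sm$ is given by countably many relations, so it is preserved.
\end{proof}

The next lemma adapts the excision argument of Matui and Sato \cite{MS12}.

\begin{lemma}\label{lem:SI}
For $d,e\in\Sm_+$, there is $s\in p\F$ with $es=0$ and $s^*\rho(a)s=d\rho(a)d$ for all $a\in\A$.
\end{lemma}

\begin{proof}
Let $\F'$ be defined like $\F$, with sequences in place of paths. Call a completely positive map $\eta:\A\to\F'$ \emph{good} if, for every $e'\in\F'_+$, there is $s\in p\F'$ with $e's=0$ and $s^*\rho(\cdot)s=\eta$. By a diagonal sequence argument, it is enough to solve these equations approximately on finite sets. In particular, point-norm limits of good maps are good.

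Sums of good maps are good. Indeed, having chosen $s_1$, choose $s_2$ orthogonal to $e'$ and to the separable set $\rho(\A)s_1s_1^*\rho(\A)$, and use $s_1+s_2$. If $\eta$ is good, then so is $a\mapsto\sum_{j,l}c_j^*\eta(a_j^*aa_l)c_l$, for finitely many $a_j\in\A$ and $c_j\in\F'$. For this, use $\sum_j\rho(a_j)sc_j$ with $s$ orthogonal to $\sum_j\rho(a_j)^*e'\rho(a_j)$.

\emph{Step 1: $\omega(\cdot)c$ is good, for every pure state $\omega$ of $\A$ vanishing on $\I$ and every $c\in\F'_+$.}
We may represent $c$ and $e'$ by positive contractions $c_k,e_k\in\D$. Fix a finite subset of $\A$ and $0<\epsilon<1$. By excision \cite{AAP86} and functional calculus, there are positive contractions $h,h'\in\A$ with $hh'=h'$, $\omega(h')=1$ and $\|h(a-\omega(a))h\|<\epsilon$ on that subset. It suffices to find a contraction $r\in p\F'$ with
\[
\rho(h)r=r,\qquad\|r^*r-c\|\le2\epsilon,\qquad\|e'r\|\le2\sqrt\epsilon .
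\]

In case (II), $h'\notin\I_\tau$, so the support of $\psi(h')$ has infinite trace. So does its meet with $1_{[0,1/k]}(e_k)$, since the complement of the latter has finite trace. Let $V_k$ be an isometry in the factor $\N_\tau$ with this meet as its range projection. Then $r_k\defeq V_kc_k^{1/2}\in\K_\tau$ defines the required $r$, by density.

In case (I), $\psi(h')\ne0$, so there is $b\in\B_+$ of norm one with $\rho(h)b=b$. Put $y_k\defeq b(1-e_k)b$. Then $\nu(y_k-b^2)\to0$. By \eqref{eq:cont},
\[
\tau((y_k-1+\epsilon)_+)\to\tau((b^2-1+\epsilon)_+)
\]
uniformly on $T(\B)$, and the limit is bounded away from $0$ because $\B$ is simple. On the other hand, $d_\tau((c_k-\epsilon)_+)\to0$ uniformly, because $\nu(c_k)\to0$. For large $k$, strict comparison gives
\[
r_k\in\overline{(y_k-1+\epsilon)_+\D}\subseteq\overline{b\D}\quad\text{with}\quad r_k^*r_k=(c_k-2\epsilon)_+ .
\]
Then $\rho(h)r_k=r_k$ and $\|r_k^*(1-y_k)r_k\|\le\epsilon$. Since $1-y_k=(1-b^2)+be_kb$, both $\|(1-b)r_k\|$ and $\|e_kbr_k\|$ are at most $\sqrt\epsilon$. So $\|e_kr_k\|\le2\sqrt\epsilon$.

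\emph{Step 2: every completely positive $\eta:\A\to\F'$ vanishing on $\I$ is good.}
Since $\A/\I$ is nuclear, we may assume that $\eta$ factors as $\A/\I\to M_n\to\F'$ through completely positive maps. Apply the Krein--Milman theorem to the states of $M_n(\A/\I)$, and then Kadison transitivity. This shows that the first map is a limit of sums of maps $a\mapsto[\omega(a_j^*aa_l)]_{j,l}$, with $\omega$ as in Step~1. The second map is a sum of maps $e_{jl}\mapsto c_j^*c_l$. Finally, $a\mapsto\sum_{j,l}\omega(a_j^*aa_l)c_j^*c_l$ is good by the permanence properties above and Step~1, with $c$ running through an approximate unit of $\F'$.

\emph{Step 3: paths.}
Choose $t_k\to\infty$ so that the norm oscillations of $d_t$ and $e_t$ on $[t_k,t_{k+1}]$ tend to $0$. Apply Step~2 along the even times, with $\eta=d\rho(\cdot)d$ and $e'=e$, to obtain $(s_{2k})_k$. Apply it again along the odd times to obtain $(s_{2k+1})_k$. This time also require orthogonality to $\rho(\A)(s_{2k}s_{2k}^*)_k\rho(\A)$ and $\rho(\A)(s_{2k+2}s_{2k+2}^*)_k\rho(\A)$. Then $(s_k^*\rho(a)s_{k+1})_k=0$ in $\F'$ for all $a$. The path with value $\sqrt{1-\lambda}\,s_k+\sqrt\lambda\,s_{k+1}$ at time $(1-\lambda)t_k+\lambda t_{k+1}$ represents the required $s$.
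\end{proof}

\begin{proposition}\label{prop:cancel}
Let $z\in U(1+\Sm)$ satisfy $z^*\rho(a)z-\rho(a)\in p\E p$ for all $a\in\A$. Then $z=cv$, where $v\in U(1+p\E p)$ and $c$ is joined to $1$ in $U(1+\E\cap\rho(\A)')$ by a path of length at most $2\pi$.
\end{proposition}

\begin{proof}
Put $x\defeq z-1$. Choose $e$ for $\{x,x^*\}$ by Lemma~\ref{lem:unit}, put $d\defeq(1-p)e$, and choose $s$ by Lemma~\ref{lem:SI}. Since $d$ commutes with $\rho(\A)$, expanding $|\rho(a)s-s\rho(a)|^2$ gives $0$. So $s$ commutes with $\rho(\A)$. For $0\le r\le\pi/2$, put
\[
S_r\defeq pe+(\cos r)d+(\sin r)s,\qquad z_r\defeq1+S_rxS_r^* .
\]
Each $S_r$ commutes with $\rho(\A)$. Also $S_r^*S_r=e^2$, because $es=0$ and $s^*s=d^2$. Hence the $z_r$ are unitaries, $z_0=z$, and $v\defeq z_{\pi/2}\in1+p\E p$.

The element $y\defeq z^*\rho(a)z-\rho(a)$ satisfies $y=pyp=eye$, so
\[
z_r^*\rho(a)z_r-\rho(a)=S_ryS_r^*=y .
\]
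Thus $z_rv^*$ commutes with $\rho(\A)$. This path joins $c\defeq zv^*$ to $1$, and its speed is at most $2\|x\|\le4$.
\end{proof}

A unitary joined to $1$ in $U(1+\C)$ by a path of length at most $2\pi$ is a product of $13$ exponentials $e^{ih}$ of self-adjoint contractions $h\in\C$. To see this, cut the path into pieces of length less than $1/2$. All that matters below is that this number is universal.

\subsection{A single extreme trace}

Fix $\tau\in\partial T(\B)$, and write $\I=\I_\tau$ and $\Q=\Q_\tau$.

\begin{lemma}\label{lem:Connes}
Suppose that $\tau\circ\phi=\tau\circ\psi$.
\begin{enumerate}
\item There is $u\in U(1+p\Q p)$ with $u\sigma(a)u^*=\rho(a)$ for all $a\in\I$.
\item If $a$ is $\tau$-admissible of size $n$, there is a norm continuous path $u'$ in $U(1+M_n(p\LL_\tau p))$ with $\|u_t'\sigma(a)u_t'^*-\rho(a)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the factor $p\N_\tau p$. The weak closures $M$ of $\phi(\I)$ and $M_1$ of $\psi(\I)$ are both the GNS von Neumann algebra of the densely defined trace $\tau\circ\phi|_\I$. So there is a trace preserving isomorphism $\chi:M\to M_1$ with $\chi\circ\phi=\psi$ on $\I$.

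Let $F_1\subseteq F_2\subseteq\cdots$ be finite dimensional C*-subalgebras of $M\cap\LL_\tau$. Comparison of projections gives $v_k\in U(1+\LL_\tau)$ implementing $\chi$ on $F_k$. The element $\arg(v_k^*v_{k+1})$ lies in $\LL_\tau$ and commutes with $F_k$. So the $v_k$ lie on a norm continuous path $\{u_t\}$ which implements $\chi$ on $F_k$ for $t\ge k$.

As $\I$ is nuclear, $M$ is injective. It is a countable direct sum of amplifications of algebras with finite trace. By Connes' theorem \cite{Con76}, the $F_k$ can therefore be chosen with $\|\cdot\|_1$-dense union in $M\cap\LL_\tau$. This proves (i). For (ii), work in $M_n(M)$, and let $F_k$ be spanned by the spectral projections of $\phi(a)$ for the $k$th dyadic partition of $\TT\setminus\{1\}$.
\end{proof}

Let $u$ be any unitary as in (i). Then $z\defeq wu^*\in1+\Q$ commutes with $\rho(\I)$. Define *-homomorphisms on $C(\TT)\otimes\I$ by
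\[
\alpha(f\otimes a)\defeq f(z)\rho(a),\qquad\beta(f\otimes a)\defeq f(1)\rho(a).
\]
They induce a Cuntz pair over any separable C*-subalgebra $\Q_0\subseteq\Q$ which contains $z-1$ and is invariant under multiplication by $\rho(\I)$.

\begin{definition}
The stable equivalence is \emph{unobstructed at $\tau$} if there are $u$ and $\Q_0$ as above with $[\alpha,\beta]=0$ in $KK(C(\TT)\otimes\I,\Q_0)$.
\end{definition}

To compute this class we need Exel's formula \cite{Exe93}, in the form given in \cite[Section~3]{HL15}. If $y,b$ are unitaries in a unital C*-algebra with a finite trace $\tau$, and $\|[y,b]\|$ is less than a universal constant, then their Bott element satisfies
\begin{equation}\label{eq:Exel}
\tau(\bott(y,b))=\pm\frac1{2\pi i}\tau(\log yby^*b^*),
\end{equation}
with a sign depending only on conventions.

The formula persists for $y\in U(1+\LL_\tau)$ and $b\in U(\N_\tau)$, where now $\bott(y,b)\in K_0(\K_\tau)$. Indeed, both sides are continuous for the norm $\|\cdot\|+\|\cdot\|_1$ in $y$ and the operator norm in $b$. So we may assume that $b$ has finite spectrum and that the support of $y-1$ has finite trace. This support lies under a projection of finite trace commuting with $b$, and both sides can be computed in that corner.

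\begin{proposition}\label{prop:UCT}
Suppose that $\tau\circ\phi=\tau\circ\psi$ and that $\I$ satisfies the UCT. Then a rotation free stable equivalence is unobstructed at $\tau$.
\end{proposition}

\begin{proof}
Take $u$ from Lemma~\ref{lem:Connes}. The maps $\alpha$ and $\beta$ agree on $1\otimes\I$, and $\beta$ vanishes on $S\I=C_0(\TT\setminus\{1\})\otimes\I$. By split exactness, it is enough to make the *-homomorphism $\alpha:S\I\to\Q_0$ vanish in $KK$.

By Lemma~\ref{lem:K} and a countable closing-off argument, we can choose $\Q_0$ with $K_1(\Q_0)=0$. If $\B\cong\K$, then $\I$ is a direct sum of elementary algebras. So $K_0(\I)$ is free and $K_1(\I)=0$, and the UCT gives $KK(S\I,\Q_0)=0$.

Let $\B\not\cong\K$. Then we can also arrange that $K_0(\Q_0)$ is divisible and injects into $K_0(\Q)$. The Ext term in the UCT \cite{RS87} vanishes, so it remains to show that $\alpha_*:K_0(S\I)\to K_0(\Q)$ is zero. Identify $K_0(S\I)$ with $K_1(\I)$, and let $a$ be $\tau$-admissible. We suppress matrix sizes and put $b\defeq\rho(a)$. Then $\alpha_*[a]=\bott(z,b)$, the image of the Bott generator under
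\[
C_0((\TT\setminus\{1\})^2)\to\Q,\qquad f\otimes f'\mapsto f(z)f'(b).
\]
As a function of $z$, this factors through a homomorphism on $K_1(\Q\cap\{b\}')$. With $u'$ from Lemma~\ref{lem:Connes}, we get
\[
\bott(z,b)=\bott(wu'^*,b)+\bott(u'u^*,b).
\]
By Lemma~\ref{lem:K}, it suffices to show that both terms have rank zero. Let $P\le p$ be the support of $\psi(a)-1$, which has finite trace.

The homomorphism defining the second term takes values in $P\Q P$, because $u'u^*\in1+p\Q p$. Let $\omega$ be an ultrafilter on $[0,\infty)$ converging to $\infty$. Then $x\mapsto\lim_\omega\tau(Px_tP)$ is a bounded trace on $P\Q P$, and it induces $\lim_\omega\rk$ on $K_0$. A bounded trace on $C_0(\real^2)$ annihilates the Bott generator. As $\omega$ was arbitrary, the second term has rank zero.

For the first term, $w_tu_t'^*$ commutes with $b$ asymptotically in norm. Its Bott class is thus given by a norm continuous path of projections over the unitization of $\K_\tau$, and such a path is unitarily equivalent to a constant one. So the rank is the eventually constant function $\tau(\bott(w_tu_t'^*,b))$. For large $t$, choose $g$ satisfying \eqref{eq:free} so close to $w_t$ that $y\defeq gu_t'^*$ has the same Bott element. We have
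\[
yby^*b^*=g\big(u_t'^*\rho(a)u_t'\sigma(a)^*\big)g^*\cdot g\sigma(a)g^*\rho(a)^*,
\]
and both factors are near $1$. Hence
\[
|\tau(\log yby^*b^*)|=|\tau(\log u_t'^*\rho(a)u_t'\sigma(a)^*)|\le2\tau(P)\,\|\log u_t'^*\rho(a)u_t'\sigma(a)^*\|\to0 .
\]
By \eqref{eq:Exel}, the first term has rank zero as well.
\end{proof}

We next make an enlargement which does not depend on $\tau$. Let $Z=e^{i\Theta}$ be the bilateral shift on $\ell_2(\mathbb Z)$, where $\Theta=\Theta^*$ and $\|\Theta\|\le\pi$. Let $\pi_0$ be a faithful unital representation of $\A$ of infinite multiplicity on a separable space $H_0$. The \emph{first enlargement} replaces $\D$ and $\rho$ by
\[
\D\otimes\K\big(\complex\oplus(\ell_2(\mathbb Z)\otimes H_0)\big)\qquad\text{and}\qquad\rho\oplus(1\otimes1\otimes\pi_0).
\]
The first half of the next proof is a stable version of the basic homotopy lemma of \cite{BEEK98}.

\begin{proposition}\label{prop:local}
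Suppose that the stable equivalence is unobstructed at $\tau$. After the first enlargement,
\[
w=e^{ih_1}\cdots e^{ih_{26}}v\quad\text{in }1+\Q_\tau,
\]
where $v\in U(1+p\Q_\tau p)$ and the $h_j\in\Q_\tau\cap\rho(\A)'$ are self-adjoint contractions.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:DE} to $(\alpha,\beta)$ and the representation $f\otimes a\mapsto f(Z)\otimes\pi_0(a)$. This is allowed because $1\notin\I$. From now on, $\Q$, $\rho$ and $z=wu^*$ refer to the enlarged data, and $\Theta$ stands for $0\oplus(1\otimes\Theta\otimes1)$, which commutes with $\rho(\A)$.

Since $\Q_0\otimes\K\subseteq\Q$, diagonalizing the resulting path gives $y\in U(1+\Q)$ with
\[
y\rho(a)y^*=\rho(a),\qquad yze^{i\Theta}\rho(a)y^*=e^{i\Theta}\rho(a)\qquad(a\in\I).
\]
Thus $z\rho(a)=y^*e^{i\Theta}ye^{-i\Theta}\rho(a)$ for $a\in\I$. The path $y^*e^{ir\Theta}ye^{-ir\Theta}$, $r\in[0,1]$, lies in $U(1+\Q\cap\rho(\I)')$ and has length at most $2\pi$. So there are self-adjoint contractions $h_1',\dots,h_{13}'\in\Q\cap\rho(\I)'$ with
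\[
z\equiv e^{ih_1'}\cdots e^{ih_{13}'}\pmod{\Sm}.
\]
Here $\Sm$ is as in case (II); it is an ideal of $\Q\cap\rho(\I)'$.

Let $\{e_s\}_{s\ge0}$ be a continuous approximate unit of $\I$ which is quasicentral in $\A$. For $a\in\A$, the element $\rho(e_sa)$ commutes with every $h_j'$. Diagonalizing $\rho(e_s)$ gives a positive contraction $f\in\Mul(\D)_\cc$ which commutes with $\rho(\A)$, acts as a unit on $\rho(\I)$, and is such that $f\rho(\A)$ commutes with every $h_j'$ modulo $\J_\tau$. Then $h_j\defeq fh_j'$ is a self-adjoint contraction, $h_j-h_j'\in\Sm$, and
\[
\rho(a)h_j=f\rho(a)h_j'=h_j'f\rho(a)=h_j\rho(a)\qquad(a\in\A).
\]
Consequently $z'\defeq(e^{ih_1}\cdots e^{ih_{13}})^*z$ lies in $1+\Sm$, and
\[
z'^*\rho(a)z'-\rho(a)=u\sigma(a)u^*-\rho(a)\in p\Q p\qquad(a\in\A).
\]
Proposition~\ref{prop:cancel} gives $z'=e^{ih_{14}}\cdots e^{ih_{26}}v'$, with factors of the required kind. Put $v\defeq v'u$.
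\end{proof}

\subsection{Passing to all traces}

In the $\Z$-stable case we use a convexity argument in the spirit of \cite{Oza13} and of the partitions of unity in \cite{CETWW21}. The shortening of paths in Step~1 is a variant of a familiar device from the study of exponential length; compare \cite{Phi94}.

\begin{proposition}\label{prop:global}
Assume that $\partial T(\B)$ is finite or that $\B$ is $\Z$-stable. Suppose that $w$ factors as in Proposition~\ref{prop:local} for every $\tau\in\partial T(\B)$. Then, after a further enlargement, there are $u\in U(1+\B_\cc)$ and self-adjoint $h_1,\dots,h_m\in\D_\cc$ such that
\[
w\equiv e^{ih_1}\cdots e^{ih_m}u\pmod\J,\qquad[h_j,\rho(\A)]\subseteq\J .
\]
\end{proposition}

\begin{proof}
Suppose that $\partial T(\B)=\{\tau_1,\dots,\tau_n\}$, and let $\tau$ be the average of these traces. Then $\J=\J_\tau$ and $\N_\tau=\bigoplus_l\N_{\tau_l}$. By Lemma~\ref{lem:lift}, $\D_\cc/\J=\bigoplus_l\Q_{\tau_l}$, and unitaries lift from $1+p\Q_\tau p$ to $1+\B_\cc$. This gives the result.

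Now let $\B$ be $\Z$-stable. Replace $\D$ by $\D\otimes\K(\ell_2(\mathbb Z))$ and $\rho$ by $\rho\otimes1$, placing the old data in coordinate $0$. Let $m=39$. Let $X$ be the path connected space of tuples $x=(h_1,\dots,h_m,u)$, where the $h_j\in\D$ are self-adjoint contractions and $u\in U_0(1+\B)$. Fix a dense sequence $\{a_l\}$ in the unit ball of $\A$, and put
\[
E_t(x)\defeq|w_t-e^{ih_1}\cdots e^{ih_m}u|^2+\sum_{j,l}2^{-l}\,|[h_j,\rho(a_l)]|^2\in\D_+ .
\]
Since $\J$ is a closed ideal, it suffices to find a continuous path $x(t)$ in $X$ with $\nu(E_t(x(t)))\to0$.

\emph{Step 1: $\epsilon(t)\defeq\sup_{\tau\in\partial T(\B)}\inf_{x\in X}\nu_\tau(E_t(x))$ tends to $0$.}
Let $t_k\to\infty$ and $\tau_k\in\partial T(\B)$. By hypothesis and Lemma~\ref{lem:lift}, there are $t_k'\ge t_k$ and $x_k'\in X$, whose first $13$ entries are zero, with $\nu_{\tau_k}(E_{t_k'}(x_k'))<1/k$.

Along the path $w_{t_k}w_r^*$, $r\in[t_k,t_k']$, choose unitaries
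\[
y_0=w_{t_k}w_{t_k'}^*,\ y_1,\ \dots,\ y_n=1\qquad\text{with}\quad\|y_j-y_{j-1}\|<1/k .
\]
Let $Y_k$ be the diagonal unitary with $y_j$ in coordinate $j$ for $0\le j\le n$, and $1$ elsewhere. Then $\|[Y_k,\rho(a)]\|\to0$ for all $a$. The shift $Z=e^{i\Theta}$ on the new tensor factor satisfies
\[
\|Y_kZY_k^*Z^*-w_{t_k}w_{t_k'}^*\|\le1/k .
\]
So, in $\ell_\infty(\D)/c_0(\D)$, the path $(Y_ke^{ir\Theta}Y_k^*e^{-ir\Theta})_k$ joins $1$ to $(w_{t_k}w^*_{t_k'})_k$ within the commutant of $\rho(\A)$. Its length is at most $2\pi$. Insert lifts of the resulting $13$ exponents as the first entries of $x_k'$. This gives $x_k\in X$ with $\nu_{\tau_k}(E_{t_k}(x_k))\to0$, as required.

In Steps 2 and 3, fix $t$ and $\epsilon>0$. For $x\in X$, define a continuous affine function on $T(\B)$ by
\[
g_x(\tau)\defeq\tau(G(x)),\qquad G(x)\defeq(E_t(x)-\epsilon)_+ .
\]
Note that $\nu_\tau(E_t(x))\le\epsilon+g_x(\tau)$, and that $\nu_\tau(E_t(x))<\epsilon$ implies $g_x(\tau)<\epsilon$.

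\emph{Step 2: $\Phi\defeq\inf_{x\in X}g_x$ is convex.}
Let $\tau=(1-\lambda)\tau_0+\lambda\tau_1$ with $0<\lambda<1$, and let $x_0,x_1\in X$. There are positive central $\zeta_0,\zeta_1\in\N_\tau$ with $\tau_l=\tau(\zeta_l\,\cdot)$. Take the Hahn decomposition of the normal functional $\zeta\mapsto\tau(\zeta(G(x_0)-G(x_1)))$ on the centre of $\N_\tau$. It gives a central projection $q$ such that $G\defeq qG(x_0)+(1-q)G(x_1)$ satisfies $\tau(\zeta G)\le\tau(\zeta G(x_l))$ for $l=0,1$ and all central $\zeta\ge0$. Hence
\[
\tau(G)\le(1-\lambda)g_{x_0}(\tau_0)+\lambda g_{x_1}(\tau_1).
\]
Now $G$ is the value of the defining formula at the tuple $qx_0+(1-q)x_1$ over $\K_\tau$. This tuple is a $\nu_\tau$-limit of elements of $X$, and $E_t$ is $\nu_\tau$-continuous on such tuples. By \eqref{eq:cont}, $\Phi(\tau)\le\tau(G)$. Taking infima over $x_0$ and $x_1$ proves the claim.

\emph{Step 3: for $x_0,x_1\in X$ and $\delta>0$, there is a path $\{x_\lambda\}_{\lambda\in[0,1]}$ in $X$ joining them, with $g_{x_\lambda}\le(1-\lambda)g_{x_0}+\lambda g_{x_1}+\delta$.}
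Embed $C[0,1]$ unitally in $\Z$ so that the trace restricts to Lebesgue measure \cite[Theorem~2.1]{Ror04}. By \cite[Theorem~2.2]{TW07}, there are mutually unitarily equivalent isomorphisms $\kappa_n:\B\otimes\Z\to\B$ with $\kappa_n(b\otimes1)\to b$ for all $b$. It follows that $\tau\circ\kappa_n=\tau\otimes\tau_\Z$ for all $\tau\in T(\B)$. Amplify them to maps $\D\otimes\Z\to\D$. Checking on elementary tensors, we find that
\begin{equation}\label{eq:kappa}
\|T\kappa_n(y)-\kappa_n((T\otimes1)y)\|\to0\qquad(T\in\Mul(\D),\ y\in\D\otimes\Z).
\end{equation}

Let $\xi$ be any path in $X$ from $x_0$ to $x_1$, extended constantly to $\real$. For small $\gamma>0$, put
\[
\xi_\lambda(r)\defeq\xi\big((\lambda(1+\gamma)-r)/\gamma\big)\qquad(\lambda,r\in[0,1]).
\]
Then $\xi_0\equiv x_0$ and $\xi_1\equiv x_1$. Also $\xi_\lambda(r)=x_1$ for $r\le\lambda-\gamma$, and $\xi_\lambda(r)=x_0$ for $r\ge\lambda+\gamma$. Regard $\xi_\lambda$ as a tuple over $\D\otimes\Z$, so that $\kappa_n(\xi_\lambda)\in X$. By \eqref{eq:kappa}, $\|E_t(\kappa_n(\xi_\lambda))-\kappa_n(E_t\circ\xi_\lambda)\|\to0$ uniformly in $\lambda$. By \eqref{eq:cont},
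\[
g_{\kappa_n(\xi_\lambda)}(\tau)\to\int_0^1g_{\xi_\lambda(r)}(\tau)\,dr
\]
uniformly in $\lambda$ and $\tau$. The integral is within $O(\gamma)$ of $(1-\lambda)g_{x_0}(\tau)+\lambda g_{x_1}(\tau)$, again uniformly. Take $\gamma$ small and then $n$ large. Since $\kappa_n(\xi_l)\to x_l$ for $l=0,1$, a small perturbation corrects the endpoints.

\emph{Step 4: conclusion.}
Let $\epsilon>\epsilon(t)$. Then $\Phi<\epsilon$ on $\partial T(\B)$. As $\Phi$ is convex and upper semicontinuous, Bauer's maximum principle gives $\Phi<\epsilon$ on $T(\B)$.

Let $\mathcal O$ be the set of continuous affine functions on $T(\B)$ which strictly dominate some $g_x$. It is open and upward closed, and it is convex by Step~3. If the constant $\epsilon$ were not in $\mathcal O$, then a nonzero positive functional would separate it from $\mathcal O$. After normalization, this functional is evaluation at some $\tau$, so $\Phi(\tau)\ge\epsilon$. This is a contradiction. Hence some $x\in X$ has $g_x<\epsilon$, and so $\nu(E_t(x))\le2\epsilon$.

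Choose $t_k\to\infty$ so that the oscillation of $w$ on $[t_k,t_{k+1}]$ tends to $0$. By Step~1 and the last paragraph, there are $x_k\in X$ and $\epsilon_k\to0$ with
\[
\nu(E_{t_k}(x_k))<\epsilon_k\qquad\text{and}\qquad\nu(E_{t_k}(x_{k+1}))<\epsilon_k.
\]
Step~3, with $t=t_k$ and $\epsilon=\delta=\epsilon_k$, joins $x_k$ to $x_{k+1}$ by a path on which $\nu(E_{t_k}(\cdot))\le3\epsilon_k$. Let $x(t)$ traverse this path during $[t_k,t_{k+1}]$.
\end{proof}

\subsection{The uniqueness theorems}

We first give the criterion which needs no UCT, with the standing hypotheses written out.

\begin{theorem}\label{thm:noUCT}
Let $\A$ be unital, separable and nuclear. Let $\B$ be separable, simple and stable, with $T(\B)\ne\emptyset$ and strict comparison, and assume that $\partial T(\B)$ is finite or that $\B$ is $\Z$-stable. Let $\phi,\psi:\A\to\Mul(\B)$ be a Cuntz pair of unital injective *-homomorphisms.

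Then $\phi\paue\psi$ if and only if there is a stable equivalence which is unobstructed at every $\tau\in\partial T(\B)$.
\end{theorem}

\begin{proof}
If $u$ implements $\phi\paue\psi$, take $w=u\oplus1$. Then $z=1$ and $\alpha=\beta$ for every $\tau$.

Conversely, Propositions~\ref{prop:local} and~\ref{prop:global} give $u$ and $h_1,\dots,h_m$. We now work in case (I), where $\Sm=\J$. By Lemma~\ref{lem:unit}, there is a positive contraction $e\in\J$ which commutes with $\rho(\A)$ and acts as a unit on all the commutators $[h_j,\rho(a)]$. Replace $h_j$ by $(1-e)h_j(1-e)$. This leaves $h_j$ unchanged modulo $\J$, and makes it commute with $\rho(\A)$ exactly. Then
\[
z\defeq(e^{ih_1}\cdots e^{ih_m})^*wu^*\in U(1+\J)
\]
satisfies $z^*\rho(a)z=u\sigma(a)u^*\in\rho(a)+\B_\cc$ for all $a\in\A$. Proposition~\ref{prop:cancel} gives $v\in U(1+\B_\cc)$ with $v^*\rho(a)v=u\sigma(a)u^*$. Compressing by $p$, we obtain $(vu)\phi(a)(vu)^*=\psi(a)$ in $\Mul(\B)_\cc$. A continuous path in $U(1+\B)$ representing $vu$ implements $\phi\paue\psi$.
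\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. If (i)--(iii) hold, Proposition~\ref{prop:free} gives a rotation free stable equivalence. It is unobstructed at every extreme trace by Proposition~\ref{prop:UCT}, so Theorem~\ref{thm:noUCT} applies.
\end{proof}

For AF algebras, the Brown--Douglas--Fillmore property holds with no extra invariant.

\begin{corollary}\label{cor:AF}
Let $\B$ be as in Theorem~\ref{thm:main}, and let $\A$ be a unital separable AF algebra. A Cuntz pair of unital embeddings $\phi,\psi:\A\to\Mul(\B)$ satisfies $\phi\paue\psi$ if and only if $[\phi,\psi]=0$.
\end{corollary}

\begin{proof}
Let $[\phi,\psi]=0$, let $\tau\in T(\B)$, and let $q\in\A$ be a projection. If $q\notin\I_\tau$, then $\phi(q)$ and $\psi(q)$ both have infinite trace. If $q\in\I_\tau$, they have the same class in $K_0(\K_\tau)$, and hence the same trace. A lower semicontinuous trace on an AF algebra is determined by its values on projections, so (ii) holds. Each $\I_\tau$ is AF, so it satisfies the UCT and has $K_1(\I_\tau)=0$. Now apply Theorem~\ref{thm:main}.
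\end{proof}

\begin{remark}\label{rem:nonstable}
Theorem~\ref{thm:main} also holds when $\B$ is not stable, for instance when $\B$ has continuous scale. Definition~\ref{def:rot} and Proposition~\ref{prop:nec} did not use stability. For sufficiency, extend $\phi\oplus0$ and $\psi\oplus0$ to unital embeddings $\A\oplus\complex\to\Mul(\B\otimes\K)$. The ideals $\I_\tau$ are unchanged, the traces still agree, and a null-homotopy unitizes without changing its rotation map. So the extended maps are properly asymptotically unitarily equivalent. The implementing path asymptotically commutes with $1\otimes e_{1,1}$, and the unitary part of its compression implements $\phi\paue\psi$.
\end{remark}

\end{document}
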